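# Boson peak, Ioffe-Regel crossover and diffusivity in tetrahedral networks: a scaling theorem for bond directionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** In simulations of silicon-like glasses, the Boson peak, the transverse Ioffe-Regel crossover and the diffusivity minimum occur at wave vectors that hardly change with the bending rigidity. We prove the scaling law behind this observation for every three-dimensional four-coordinated network whose atoms lie inside the tetrahedra of their neighbors. No assumption is made on the statistics of the disorder, on the ring topology or on a spectral gap, and the error bounds do not depend on the system size. Let $\lambda$ be the ratio of bending to stretching stiffness. As functions of $\omega/\sqrt\lambda$, the density of states and the dynamical structure factor converge to those of a single $\lambda$-independent operator, with an error $O(\lambda)$. The spreading of wave packets also converges, at a power-law rate. The main step is a geometrical bound: such a network has at most $O(\omega^{2+2\delta})$ stretching modes per atom below the frequency $\omega$, with an explicit $\delta>0$.

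## I. Introduction

Amorphous silicon is the standard example of a covalent network with stiff bonds and softer bond angles. Most of its vibrations are diffusons rather than plane waves [1]. Beltukov, Fusco, Parshin and Tanguy [2] varied the three-body coefficient $\Lambda$ of the Stillinger-Weber potential between 17 and 40. They found that the upper limit of the Boson peak, the transverse Ioffe-Regel crossover and the diffusivity minimum stay together, at a nearly fixed mean free path. The transverse sound velocity followed $c_T\propto\sqrt\Lambda$, and the low-frequency data collapsed as functions of $q^*=\omega/c_T$. They concluded that the scattering has a geometrical origin.

The link between the Boson peak and the Ioffe-Regel limit has been examined in many other glasses by simulation [3,4], and in effective medium and random matrix theories [5,6]. The role of the two stiffness scales has a separate history. For perfectly regular tetrahedra with central forces, Weaire and Alben [7] reduced the spectrum exactly to that of the bond graph. One third of the modes then have zero frequency, and they are called floppy modes [8].

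Düring, Lerner and Wyart [9] predicted, within effective medium theory, a gap above the floppy modes. They argued that interactions much weaker than this gap turn the floppy modes into a band whose frequency scales as the square root of the weak stiffness. Shcheblanov and Lemaître [10] recently projected the dynamical matrix of silica on the floppy subspace, and tested this reduction numerically.

These arguments give no error bound for a large tetrahedral network, because there need not be a gap. There is none in the diamond lattice, and distorted angles remove the mapping of Ref. [7]. Low-lying stretching modes are then resonant with the bending band, however weak the bending is. They can also be much faster than bending modes, so a few of them could dominate the transport.

We show that the geometry of three-dimensional space limits the number of these modes in every tetrahedral network. The projection on floppy modes is a known idea. What is new, to our knowledge, is this bound and the resulting proof of the scaling for arbitrary disorder, including the scaling of energy transport.

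Section II defines the networks. We then treat the density of states (Sec. III), the structure factor and the Ioffe-Regel criterion (Sec. IV), and the diffusivity (Sec. V). Section VI summarizes the results and their limits. The geometrical bound is proved in the two appendices.

## II. Network model

We consider an infinite network that is periodic, with a cubic cell of $N$ atoms. Both $N$ and the structure inside the cell are arbitrary. The masses equal 1, and the positions $\mathbf r_i$ are at least a unit distance apart. A bond $e=(ij)$ has length $d_e\le b$, stiffness $1\le k_e\le k_{\max}$, and unit vector $\mathbf n_{ie}$ pointing away from $i$. The dynamical matrix is

$$M=S+\lambda B,\qquad S=C^TC,\qquad (Cu)_e=\sqrt{k_e}\,\mathbf n_{ie}\cdot(\mathbf u_j-\mathbf u_i),\tag{1}$$

with $0<\lambda\le1$. Here $B$ is any real symmetric periodic matrix of range at most $2b$ and norm at most $B_0$.

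For a Stillinger-Weber sample, $\lambda\propto\Lambda$ and $S$ is the radial part of the bonded pair interaction. The term $\lambda B$ contains everything else, including the prestress. We thus assume that the prestress terms are at most of the order of the bending stiffness. Unless stated otherwise, $B$ need not be positive.

Fix $\kappa>0$. An atom is *regular* if it has four bonds and the convex hull of their unit vectors contains the ball of radius $\kappa$ about the origin. Equivalently,

$$\max_e\ \mathbf n_{ie}\cdot\mathbf p\ge\kappa|\mathbf p|\quad\text{for all }\mathbf p.\tag{2}$$

A perfect tetrahedron has $\kappa=1/3$, and smaller values allow large distortions. All other atoms are *defects*, and $c$ is their fraction. The letter $A$ denotes constants that depend only on $b,\kappa,k_{\max},B_0$. They never depend on $N$, $\lambda$, $c$ or the particular network.

For periodic operators, $\operatorname{tr}$ is the trace per atom, that is, the Brillouin zone average of the matrix trace divided by $N$. We write $\|Y\|$ for the operator norm, $\|Y\|_{\rm tr}=\operatorname{tr}|Y|$ and $\|Y\|_{\rm HS}^2=\operatorname{tr}Y^\dagger Y$.

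Let $P$ be the orthogonal projector on the floppy modes, $\ker S$, and let $P'=1-P$. We define

$$H=PBP\quad\text{on the range of }P.\tag{3}$$

This operator describes the bending vibrations of the network with inextensible bonds. It contains neither $\lambda$ nor the $k_e$.

## III. Density of states

Let $\nu(\varepsilon)$ be the number, per atom, of eigenvalues of $CC^T$ in $[0,\varepsilon]$. The nonzero ones are the squared frequencies of the stretching modes.

**Theorem 1.** *For every network of Sec. II and every $\varepsilon\ge0$,*

$$\nu(\varepsilon)\le A(\varepsilon^{1+\delta}+c),\qquad \delta=\frac{\kappa^3}{12b}.\tag{4}$$

The proof is given in Appendices A and B. It also shows that $\delta$ can be taken arbitrarily close to $1/2$ for nearly perfect tetrahedra with nearly equal bond lengths. The value $1/2$ is the Debye exponent, attained in diamond. By contrast, an isostatic network with a flat density of states [11] has $\nu\sim\varepsilon^{1/2}$.

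Since $\nu$ is bounded, integration by parts gives

$$\int\frac{\lambda\,d\nu(s)}{s+\lambda}\le A(\lambda+c).\tag{5}$$

For $c=0$ it also gives

$$\int\frac{d\nu}{s}\le A,\qquad\int\frac{\lambda^2\,d\nu}{(s+\lambda)^2}\le A\lambda^{1+\delta},\qquad\int\frac{\lambda^2\,d\nu}{s(s+\lambda)^2}\le A\lambda^{\delta}.\tag{6}$$

The strict inequality $\delta>0$ is what gives the linear rate in (5) and a vanishing right side in the last bound of (6).

In what follows, $f$ is a $C^4$ function supported in a fixed bounded interval, on which $A$ may also depend.

**Theorem 2.** *(a) For every network of Sec. II,*

$$\|f(M/\lambda)-f(H)P\|_{\rm tr}\le A\|f\|_{C^4}(\lambda+c).\tag{7}$$

*(b) Let $c=0$ and $B\ge0$. For almost every Bloch vector, $H$ has exactly $N$ eigenvalues $\mu_1\le\dots\le\mu_N$. The $N$ lowest eigenfrequencies of $M$ obey $\omega_j^2\le\lambda\mu_j$, and*

$$\Big\langle\frac1N\sum_{j=1}^N\ln\frac{\lambda\mu_j}{\omega_j^2}\Big\rangle\le\lambda\|B\|\int\frac{d\nu}{s}\le A\lambda .\tag{8}$$

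*The brackets denote the zone average, and terms with $\mu_j=0$ are omitted.*

*Proof of (a).* Let $z$ lie in a bounded set, with $y=|\operatorname{Im}z|>0$. Put

$$G_\lambda=(M/\lambda-z)^{-1},\qquad G_0=(H-z)^{-1}P,\qquad K=B-z-1 .$$

Multiplying $(M/\lambda-z)G_\lambda=1$ on the left by $G_0$ gives $PG_\lambda+G_0BP'G_\lambda=G_0$. The same equation can also be written as

$$G_\lambda=\lambda(S+\lambda)^{-1}(1-KG_\lambda).\tag{9}$$

Together these give

$$G_\lambda-G_0=(1-G_0B)\,\frac{\lambda P'}{S+\lambda}\,(1-KG_\lambda).\tag{10}$$

Each outer factor has norm at most $A/y$. By (5), the middle factor has trace norm at most $A(\lambda+c)$.

We now use the Helffer-Sjöstrand formula [12]. For self-adjoint $Y$ it states that

$$f(Y)=\frac1\pi\int\bar\partial\tilde f(z)\,(Y-z)^{-1}d^2z ,\tag{11}$$

where $\tilde f$ is a compactly supported extension of $f$ with $|\bar\partial\tilde f|\le A\|f\|_{C^4}y^3$. Inserting (10) proves (7).

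*Proof of (b).* Since $\nu(0)=0$, the $2N\times3N$ Bloch matrix $C$ has rank $2N$ almost everywhere. Let $s_1\le\dots\le s_{2N}$ be the nonzero eigenvalues of $S$. The min-max principle gives

$$\omega_j^2\le\lambda\mu_j,\qquad s_k\le\omega_{N+k}^2\le s_k+\lambda\|B\|.\tag{12}$$

Suppose first that $B>0$. The Schur complement of the block $\lambda H$ in $M$ is $S$ plus a positive matrix. Hence $\det M\ge\prod_j(\lambda\mu_j)\prod_ks_k$. With (12), this yields

$$\sum_{j\le N}\ln\frac{\lambda\mu_j}{\omega_j^2}\le\sum_k\ln\Big(1+\frac{\lambda\|B\|}{s_k}\Big).$$

For $B\ge0$, add a small multiple of the identity to $B$ and let it tend to zero. All terms on the left are nonnegative, so those with $\mu_j=0$ may be dropped. Averaging and using (6) gives (8). ∎

The rate in (8) is optimal. At a fixed Bloch vector, second-order perturbation theory gives

$$\sum_{j\le N}(\mu_j-\omega_j^2/\lambda)=\lambda\operatorname{Tr}(PBS^+BP)+O(\lambda^2),$$

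where $S^+$ is the pseudoinverse. By Fatou's lemma, the left side of (8) is therefore at least of order $\lambda$, unless $P'BP=0$.

Equation (12) also shows where the scaling ends. For $\omega^2\ge\lambda\|B\|$, the number of modes per atom below $\omega$ lies between $1$ and $1+A\omega^{2+2\delta}$. Thus the lowest third of the spectrum scales as $\sqrt\lambda$, and it is followed by a depleted range. The other two thirds tend to the $\lambda$-independent stretching spectrum.

It is natural to identify this boundary with the wave vector $q_3^*=11.7$ nm$^{-1}$ at which Ref. [2] found the modes to change from transverse to longitudinal. As a rough check only, two linear transverse branches use up one mode per atom at $(3\pi^2N/V)^{1/3}\approx11.4$ nm$^{-1}$, for the density $N/V$ of that work.

## IV. Dynamical structure factor

Let $F_T(\mathbf q,\omega)$ be the spectral weight, per atom, of the transverse plane waves with wave vector $\mathbf q$ [2]. Let $w(\mathbf q)$ be a smooth, even resolution function with compact support away from $\mathbf q=0$. Then

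$$\int d^3q\,w(\mathbf q)\int d\omega\,f(\omega^2/\lambda)F_T(\mathbf q,\omega)=\operatorname{tr}[Wf(M/\lambda)],\tag{13}$$

where

$$W_{ij}=\int d^3q\,w(\mathbf q)(1-\hat{\mathbf q}\hat{\mathbf q}^T)e^{i\mathbf q\cdot(\mathbf r_i-\mathbf r_j)} .$$

This kernel decays faster than any power of the distance. Since the atoms are separated, $\|W\|$ is bounded independently of the network. By (7), the quantity (13) differs from its value for $H$ by $O(\lambda+c)$.

The same holds for the longitudinal structure factor and for the density of states $g(\omega)$. It also holds for their derivatives with respect to the centers of the resolution windows, since these derivatives have the same form.

**Corollary.** *Fix the resolution in $q$ and in $\omega/\sqrt\lambda$. Suppose that, for $H$, the maximum of $g/\omega^2$, the damped-oscillator fit of the transverse structure factor, and the Ioffe-Regel crossing $l=\pi/q$ of the mean free path are nondegenerate. Denote the peak by $\Omega_{\rm BP}$ and the crossing by $(q_0,\Omega_{\rm IR})$. Then*

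$$\begin{aligned}\omega_{\rm BP}/\sqrt\lambda&=\Omega_{\rm BP}+O(\lambda+c),& q^T_{\rm IR}&=q_0+O(\lambda+c),\\ \omega^T_{\rm IR}/\sqrt\lambda&=\Omega_{\rm IR}+O(\lambda+c),& l_{\rm IR}&=\pi/q_0+O(\lambda+c).\end{aligned}\tag{14}$$

*Proof.* Each quantity solves smooth equations in the smoothed data: a stationarity condition, the normal equations of the fit, or the crossing condition. Nondegeneracy means that the corresponding Jacobian is invertible. The implicit function theorem then gives (14), with constants that depend on the resolution and on these Jacobians. ∎

The mean free path at the crossover and the ratio $\omega^T_{\rm IR}/\omega_{\rm BP}$ are therefore properties of the inextensible network alone, up to $O(\lambda+c)$. If the crossover coincides with a feature of the Boson peak for $H$, it does so to this accuracy for all small $\lambda$.

It remains to relate $\sqrt\lambda$ to the sound velocity. Take a connected network without defects, and let $B$ be a sum of positive harmonic terms for all bond angles.

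By Eq. (A1) below, a self-stress is determined by the tension in one bond. A macroscopic strain can therefore be relaxed without stretching if it satisfies at most one linear condition. Hence, in each direction, the acoustic matrix divided by $\lambda$ stays bounded on a plane of polarizations. It increases monotonically as $\lambda\downarrow0$, because the relaxed energy is a minimum of the form $S/\lambda+B$.

This matrix is also positive definite. At zero energy, each atom moves rigidly together with its four neighbors, so the operator $\mathcal D$ of Eq. (A2) annihilates the displacement. By the maximum principle, the periodic part of the displacement is constant. The strain must then vanish.

Consequently the two slowest sound velocities, divided by $\sqrt\lambda$, have finite positive limits. For each such network, $\omega/\sqrt\lambda$ can be replaced asymptotically by $q^*=\omega/c_T$. We claim no uniform rate for this last replacement.

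## V. Diffusivity

Equation (7) alone does not control transport, since a small fraction of fast modes could carry energy very far. For an operator $Y$, put $(\partial Y)_{ij}=(x_i-x_j)Y_{ij}$, where $x$ is one Cartesian coordinate and bonds are placed at their midpoints. Then $\|\partial Y\|_{\rm HS}^2$ is the second spatial moment of $|Y_{ij}|^2$.

**Theorem 3.** *For every network of Sec. II with $c=0$, the norm $\|\partial[f(H)P]\|_{\rm HS}$ is at most $A\|f\|_{C^4}$, and*

$$\|\partial f(M/\lambda)-\partial[f(H)P]\|_{\rm HS}\le A\|f\|_{C^4}\,\lambda^{\delta/2}.\tag{15}$$

*Proof.* The operators $\partial B$, $\partial C$ and $\partial(C^T)$ are bounded. With $U_\lambda=CG_\lambda/\lambda$, the product rule gives

$$\partial G_\lambda=-G_\lambda(\partial B)G_\lambda-G_\lambda\,\partial(C^T)\,U_\lambda-U_\lambda^T(\partial C)G_\lambda .\tag{16}$$

By (9), $U_\lambda=V_\lambda(1-KG_\lambda)$ with $V_\lambda=C(S+\lambda)^{-1}$. Define $V_0=CS^+$ and $U_0=V_0(1-KG_0)$.

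The nonzero singular values of $V_\lambda$ are $\sqrt s/(s+\lambda)$. Equations (6) and (10) therefore give

$$\|V_\lambda\|\le\lambda^{-1/2},\qquad\|V_0\|_{\rm HS}\le A,\qquad\|V_\lambda-V_0\|_{\rm HS}\le A\lambda^{\delta/2},$$

$$\|G_\lambda-G_0\|_{\rm HS}\le Ay^{-2}\lambda^{(1+\delta)/2}.$$

The identity

$$U_\lambda-U_0=(V_\lambda-V_0)(1-KG_0)-V_\lambda K(G_\lambda-G_0)$$

then shows that $\|U_\lambda-U_0\|_{\rm HS}\le Ay^{-2}\lambda^{\delta/2}$.

Apart from its sign, the second term of (16) differs from its value at $\lambda=0$ by

$$(G_\lambda-G_0)\,\partial(C^T)\,U_\lambda+G_0\,\partial(C^T)\,(U_\lambda-U_0).$$

Since $\|U_\lambda\|\le Ay^{-1}\lambda^{-1/2}$, this difference has norm at most $Ay^{-3}\lambda^{\delta/2}$. The third term is treated by transposition. The first term obeys the same bound directly.

Thus $\partial G_\lambda$ converges in the Hilbert-Schmidt norm, with error at most $Ay^{-3}\lambda^{\delta/2}$, to an operator of norm at most $Ay^{-2}$. This operator is $\partial G_0$, because $G_\lambda\to G_0$ entry by entry. Equation (11) completes the proof. ∎

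To apply this result, take a smooth real filter $\chi$ with compact support in $(0,\infty)$ and $\chi(H)P\neq0$. Excite one atom with a pulse filtered by $\chi(M/\lambda)$. At the time $t=\tau/\sqrt\lambda$, the kinetic energy averaged over the phase of the pulse is distributed as $|f_\tau(M/\lambda)_{ij}|^2$, where

$$f_\tau(\mu)=\chi(\mu)e^{-i\tau\sqrt\mu}.$$

Averaging over the excited atom and its polarization gives the radius of the packet along $x$,

$$R_\lambda(\tau)=\frac{\|\partial f_\tau(M/\lambda)\|_{\rm HS}}{\|\chi(M/\lambda)\|_{\rm HS}} .$$

This is a point-source version of the quantity measured in Ref. [2]. Let $R_0$ be the same ratio for $H$. Since $\|f_\tau\|_{C^4}=O((1+\tau)^4)$, Theorems 2 and 3 give

$$|R_\lambda(\tau)-R_0(\tau)|\le A_\chi(1+\tau)^4\lambda^{\delta/2}\tag{17}$$

for small $\lambda$. Here $A_\chi$ also depends on $\chi$ and on a lower bound for $\|\chi(H)P\|_{\rm HS}$.

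At every fixed reduced time, the diffusivity $D=R^2/2t$ therefore satisfies

$$\frac{D}{\sqrt\lambda}=\frac{R_0^2(\tau)}{2\tau}+O(\lambda^{\delta/2}).\tag{18}$$

A nondegenerate minimum of $D$, as a function of the center of the filter, has a $\lambda$-independent limiting position. Suppose moreover that $H$ is diffusive, with $R_0^2/2\tau\to D_0$. Then (17) gives $D/\sqrt\lambda\to D_0$ whenever $\lambda\to0$ and $\tau\to\infty$ with $\tau\le\lambda^{-\delta/8}$.

## VI. Conclusion

The collapse seen in Ref. [2] for six values of the bending rigidity is an exact weak-bending law for all tetrahedral networks. The density of states, the structure factor and the spreading of energy in the lowest third of the spectrum are all governed by the operator $H$. Coordination defects add an error proportional to their concentration to the first two quantities.

The bounds are uniform over networks. They therefore apply sample by sample when the glass is prepared anew for each $\Lambda$, as in Ref. [2]. Any dependence on $\Lambda$ beyond the stated errors must then come from a change of $H$, through the structure or the prestress.

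We have not proved that $H$ has an Ioffe-Regel crossover, or that the crossover lies at the upper edge of the Boson peak. Neither can follow from our hypotheses, which the diamond crystal also satisfies. These remain properties of the particular structure, now posed for one operator instead of a family. We also do not treat the limit $t\to\infty$ at fixed $\lambda$. Finally, our constants are too large to certify numerical values at $\Lambda=21$.

## Appendix A: Two inequalities for the bond tensions

At a regular atom there are unique weights with

$$\sum_ew_{ie}\mathbf n_{ie}=0,\qquad\sum_ew_{ie}=1 .$$

Since $-\kappa\mathbf n_{ie}$ lies in the convex hull of the bond directions, $w_{ie}\ge\kappa/(1+\kappa)\ge\kappa/2$.

Given tensions $t_e$, put $\mathbf F_i=\sum_et_e\mathbf n_{ie}$ and $\varphi_i=\sum_et_e$, where the sums run over the bonds of $i$. We can write $\mathbf F_i=\sum_e\theta_e\mathbf n_{ie}$ with $\theta_e\ge0$ and $\sum_e\theta_e=|\mathbf F_i|/\kappa$. Then $t-\theta$ is proportional to $w_i$, so $t_e-w_{ie}\varphi_i=\theta_e-w_{ie}\sum_{e'}\theta_{e'}$. Hence

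$$|t_e-w_{ie}\varphi_i|\le|\mathbf F_i|/\kappa .\tag{A1}$$

This is a quantitative form of a fact used in pentamode lattices [13]: at a balanced four-bar node, one tension fixes the other three.

For a function $\varphi$ supported on finitely many regular atoms, define

$$(J\varphi)_{e=(ij)}=w_{ie}\varphi_i-w_{je}\varphi_j,\qquad Q(\varphi)=\sum_e(J\varphi)_e^2 .$$

For a function $h$ on space, define

$$\mathcal Dh(i)=\sum_{e=(ij)}w_{ie}\,\frac{h(\mathbf r_j)-h(\mathbf r_i)}{d_e}.\tag{A2}$$

The operator $\mathcal D$ annihilates affine functions. This is where the embedding in flat space enters. Summation by parts gives

$$\sum_i\varphi_i\,\mathcal Dh(i)=\sum_{e=(ij)}(J\varphi)_e\,\frac{h(\mathbf r_j)-h(\mathbf r_i)}{d_e}.\tag{A3}$$

The next lemma is a network version of Serre's inequality for positive stress tensors [14], and its proof adapts his transport argument. Discrete maximum principles of this type appear in Ref. [15]. Norms of functions on atoms or bonds are the ordinary $\ell^p$ norms.

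**Lemma 1.** *If $\varphi\ge0$, then $\|\varphi\|_{3/2}\le2\kappa^{-2}\|J\varphi\|_1$.*

*Proof.* Let $\Omega$ be the support of $\varphi$, and put $m_i=\varphi_i^{3/2}/\sum_j\varphi_j^{3/2}$. For numbers $(v_i)_{i\in\Omega}$, let

$$\gamma(\mathbf p)=\max_{i\in\Omega}(\mathbf p\cdot\mathbf r_i-v_i).$$

Let $E_i$ be the part of the unit ball on which the maximum is attained at $i$.

We can choose the $v_i$ so that $E_i$ occupies the fraction $m_i$ of the ball [16]. To see this, minimize the mean of $\gamma$ over the ball plus $\sum_im_iv_i$. This function is convex, invariant under a common shift of the $v_i$, and coercive modulo such shifts. Its derivative in $v_i$ is $m_i$ minus the volume fraction of $E_i$.

Now set

$$h(\mathbf x)=\max_{|\mathbf p|\le1}[\mathbf p\cdot\mathbf x-\gamma(\mathbf p)].$$

This function is 1-Lipschitz, and $h(\mathbf r_i)\le v_i$. For $\mathbf p\in E_i$ we have $h(\mathbf x)\ge v_i+\mathbf p\cdot(\mathbf x-\mathbf r_i)$. The four numbers

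$$\frac{h(\mathbf r_j)-h(\mathbf r_i)}{d_e}-\mathbf p\cdot\mathbf n_{ie}$$

are therefore nonnegative. Their mean with weights $w_{ie}$ is $\mathcal Dh(i)$, so each is at most $2\mathcal Dh(i)/\kappa$.

For $\mathbf p,\mathbf p'\in E_i$ it follows that $(\mathbf p-\mathbf p')\cdot\mathbf n_{ie}\le2\mathcal Dh(i)/\kappa$ for all four bonds. By (2), the diameter of $E_i$ is at most $2\mathcal Dh(i)/\kappa^2$. It is also at least $m_i^{1/3}$. Thus (A3) gives

$$\frac{\kappa^2}{2}\|\varphi\|_{3/2}=\frac{\kappa^2}{2}\sum_i\varphi_im_i^{1/3}\le\sum_i\varphi_i\,\mathcal Dh(i)\le\|J\varphi\|_1 .\qquad∎$$

Lemma 1 alone would reach only the borderline value $\delta=0$. To pass it, we use the local tensor

$$\Sigma_i=\sum_ew_{ie}d_e\,\mathbf n_{ie}\mathbf n_{ie}^T .$$

By (2), its eigenvalues lie between $\kappa^3/2$ and $b$. Hence

$$\operatorname{Tr}\Sigma_i\ge(1+\eta_*)\|\Sigma_i\|\tag{A4}$$

always holds with $\eta_*=\kappa^3/b$. For perfect tetrahedra with equal bonds it holds with $\eta_*=2$. Fix $0<\eta<\eta_*$. In the appendices, constants may also depend on $\eta$ and $\eta_*$.

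**Lemma 2.** *Let $\varphi$ be supported on a finite set $\Omega$ of regular atoms. Then*

$$\|\varphi\|_2^2\le A|\Omega|^aQ(\varphi),\tag{A5}$$

*with $a=1-\eta/6$ if $\eta<3/2$, and $a=2-2\eta/3$ if $\eta>3/2$.*

*Proof.* Since $Q(|\varphi|)\le Q(\varphi)$, we may assume $\varphi\ge0$. Place the origin at an atom $o\in\Omega$. Let $\rho=(|\mathbf x|^2+r_0^2)^{1/2}$ with $r_0\ge2b$. We use a radial barrier $h$ of the classical kind, with $\nabla h=\mathbf x\rho^{-1-\eta}$. Its Hessian is

$$\nabla^2h=\rho^{-1-\eta}\big[1-(1+\eta)\mathbf x\mathbf x^T/\rho^2\big],$$

and its third derivatives are $O(\rho^{-2-\eta})$. Taylor's formula, Eq. (A4) and $\|\Sigma_i\|\ge1/3$ give

$$\mathcal Dh(i)\ge\rho^{-1-\eta}\Big[\frac{\eta_*-\eta}{6}-\frac{A}{r_0}\Big].$$

Fix $r_0$ so large that the bracket is positive. Since $|\nabla h|\le\rho^{-\eta}$, Eq. (A3) gives

$$\varphi_o\le A\sum_e|(J\varphi)_e|\,(1+|\mathbf r_e-\mathbf r_o|)^{-\eta},\tag{A6}$$

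where $\mathbf r_e$ is the midpoint of the bond.

At most $4|\Omega|$ bonds contribute to this sum. A ball of radius $r$ contains at most $A(1+r)^3$ atoms or bonds. So, for $0<\sigma<3$, a sum of $(1+\text{distance})^{-\sigma}$ over any $k$ of them is at most $Ak^{1-\sigma/3}$.

If $\eta<3/2$, we apply the Cauchy-Schwarz inequality to (A6) and to Lemma 1. This gives

$$\|\varphi\|_\infty\le A|\Omega|^{1/2-\eta/3}Q^{1/2},\qquad\|\varphi\|_{3/2}\le A|\Omega|^{1/2}Q^{1/2}.$$

The inequality $\|\varphi\|_2^2\le\|\varphi\|_\infty^{1/2}\|\varphi\|_{3/2}^{3/2}$ now proves (A5).

If $\eta>3/2$, the kernel in (A6) has row and column sums at most $A|\Omega|^{1-\eta/3}$. The Schur test then proves (A5). ∎

## Appendix B: Counting the stretching modes

The form $Q$ does not in general annihilate constants, so the usual route from (A5) to a heat kernel bound does not apply directly. We use instead a Gaussian rounding of the eigenvectors, an idea from the higher-order Cheeger inequalities [17]. It applies here because the rounding map is homogeneous of degree one.

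**Lemma 3.** *Restrict $Q$ to functions supported on a given set of $n$ regular atoms. The number $m$ of its eigenvalues in $[0,\varepsilon]$ satisfies*

$$m\le An(1+\ln n)^4\varepsilon^{1/a}.\tag{B1}$$

*Proof.* If $m\ge1$, Lemma 2 gives $1\le An^a\varepsilon$. This proves (B1) for $m\le3$, so let $m\ge4$.

Take orthonormal eigenvectors $\varphi^1,\dots,\varphi^m$, and put $X_i=(\varphi_i^1,\dots,\varphi_i^m)\in\mathbb R^m$. For a standard Gaussian vector $\xi\in\mathbb R^m$, define

$$\psi_i=\Phi(X_i),\qquad\Phi(X)=(\xi\cdot X-s|X|)_+ .$$

Let $Z$ be a standard normal variable. Choose $s\ge0$ so that

$$\mathbb E\|\psi\|_2^2=m\,\mathbb E(Z-s)_+^2=2 .$$

Put $p=\Pr(Z>s)$ and $L=1+s^2$. The elementary Gaussian tail bounds are

$$\frac{p}{AL}\le\mathbb E(Z-s)_+^2\le e^{-s^2/2},\qquad\mathbb E[(1+Z^2);Z>s]\le ALp .$$

They imply $L\le1+2\ln n$ and $p\le AL/m$. We need three estimates.

First, orthonormality makes $\|\psi\|_2$ a 1-Lipschitz function of $\xi$. By the Gaussian Poincaré inequality its variance is at most 1. Hence $\mathbb E\|\psi\|_2\ge1$.

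Second, the support of $\psi$ has expected size at most $np\le ALn/m$.

Third, $|\Phi(X)-\Phi(X')|$ is at most $|\xi\cdot(X-X')|+s|X-X'|$. It vanishes unless $\Phi(X)>0$ or $\Phi(X')>0$. On either of these events, the square of a unit component of $\xi$ has integral at most $\mathbb E[(1+Z^2);Z>s]$. Therefore

$$\mathbb E|\Phi(X)-\Phi(X')|^2\le ALp\,|X-X'|^2 .$$

By homogeneity, $(J\psi)_e=\Phi(w_{ie}X_i)-\Phi(w_{je}X_j)$. Summing over bonds gives

$$\mathbb E\,Q(\psi)\le ALp\sum_{k=1}^mQ(\varphi^k)\le AL^2\varepsilon .$$

Now apply (A5) to $\psi$. The Cauchy-Schwarz and Jensen inequalities, with $a\le1$, give

$$1\le(\mathbb E\|\psi\|_2)^2\le A(Ln/m)^aL^2\varepsilon .$$

Since $a\ge2/3$, this implies (B1). ∎

*Proof of Theorem 1.* We may assume that $\varepsilon$ is small and positive. The measure $d\nu$ is the weak limit of the normalized eigenvalue counts of large periodic supercells. It is thus enough to bound these counts, at the cost of replacing $\varepsilon$ by $2\varepsilon$.

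Consider a supercell with $N'$ atoms, and put $\ell=\varepsilon^{-2}$. Cut it into cubes with side between $\ell$ and $2\ell$. By averaging over the position of the cuts, we can arrange that at most a fraction $6b/\ell$ of the atoms lie within a distance $b$ of a cut. Call these atoms and all defects *pinned*.

Let $m'$ be the number of eigenvalues of $CC^T$ in $[0,\varepsilon]$. To each vector $\zeta$ in their eigenspace, associate the tensions $t_e=\sqrt{k_e}\,\zeta_e$. The forces are $\mathbf F=-C^T\zeta$, so $\|\mathbf F\|_2^2\le\varepsilon\|t\|_2^2$.

Require $t_e=0$ on every bond of a pinned atom. This leaves a subspace of dimension at least $m'-A(c+1/\ell)N'$. On this subspace, $\varphi_i=\sum_et_e$ vanishes at the pinned atoms, and (A1) gives

$$Q(\varphi)\le8\kappa^{-2}\|\mathbf F\|_2^2,\qquad\|t\|_2^2\le A(\|\varphi\|_2^2+\|\mathbf F\|_2^2).$$

For small $\varepsilon$, the linear map $t\mapsto\varphi$ is therefore injective, and $Q(\varphi)\le A\varepsilon\|\varphi\|_2^2$.

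On the unpinned atoms, $Q$ is a direct sum over the cubes. Each cube contains at most $A\ell^3$ atoms. The min-max principle and Lemma 3 give

$$\frac{m'}{N'}\le A\big(\varepsilon^{1/a}|\ln\varepsilon|^4+\varepsilon^2+c\big).\tag{B2}$$

Take $\eta_*=\kappa^3/b$ and $\eta=\eta_*/2$. Then $1/a>1+\eta/6=1+\delta$. The strict inequality absorbs the logarithm and proves (4). ∎

If (A4) holds with some $\eta_*>3/2$, the second case of Lemma 2 allows any exponent $1+\delta<3/(6-2\eta_*)$. This upper limit tends to the Debye value $3/2$ as $\eta_*\to2$.
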